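\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\nt}{\noindent}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\rH}{{\rm H}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title{Reider's Theorem for Products of Ideal Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\nt {\bf 1. Introduction.} Let $S$ be a smooth complex projective surface, $L$ a nef line bundle on $S$, and $Z_1,\dots,Z_k \subset S$ finite subschemes, which may meet or coincide. The tensor product of their ideal sheaves maps onto the product ideal with a kernel of finite length, so by Serre duality:
$$(*) \ \ \rH^1(S,K_S\otimes L\otimes \cI_{Z_1}\otimes\cdots\otimes \cI_{Z_k}) \cong \Ext^1(L\otimes \cI_{Z_1}\cdots \cI_{Z_k},\cO_S)^\vee.$$
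A Reider theorem for $(*)$ says that once $L^2$ is large, only a curve of small degree can keep this space from vanishing. We prove such a theorem for any number of factors, with the best possible constants in terms of $k$ and the total length.

The case $k=1$ is due to Reider \cite{Rei} in lengths one and two, and to Beltrametti, Francia and Sommese \cite{BFS,BS} in general. Arcara and Bertram \cite[Corollary 3.9]{AB} used Bridgeland stability to treat two subschemes of length $d$. They showed that if $L$ is ample, $L^2>(2d+1)^2$ and $(*)$ is non-zero, then some divisor $D$ satisfies $D^2\le 0$ and $0<L\cdot D\le D^2+2d$. When $L$ generates the Picard group, they obtained vanishing from $L^2>8d$. Larsen and Tenie \cite{LT} extended the method to normal surfaces in any characteristic, with a bound on $L^2$ that is quadratic in one of the two lengths. Bertram, Fleck, Pan and Sullivan \cite{BFPS} used it under the hypothesis $L^2>9d$ to find ample classes on Hilbert schemes. When each $Z_i$ is a single point, $(*)$ measures the separation of jets, and the Reider theorem is due to Langer \cite{Lan}. Enokizono \cite{Eno} has a criterion for any finite subscheme, in terms of an invariant defined by resolutions.

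Our constants come from fat points. For integers $a$ and $s$, put:
$$T(a)=\frac{a(a+1)}2 \ \ \mbox{and} \ \ G(s)=\left\lfloor \frac{(s+1)^2}4\right\rfloor.$$
Thus $T(a)$ is the colength of the $a$th power of a maximal ideal, and the $s$th power lies in a complete intersection ideal of colength $G(s)$. For $k,N\ge 1$, define:
$$\gamma_k(N)=\max\Big\{\sum_p G(a_{1p}+\cdots+a_{kp}) \ \Big|\ a_{ip}\in\bZ_{\ge 0},\ \sum_{i,p}T(a_{ip})\le N\Big\},$$
where the array $(a_{ip})$ has $k$ rows and any finite number of columns. Suppose the lengths of the $Z_i$ add up to at most $N$, and let $\gamma=\gamma_k(N)$. Our main result (Corollaries 3.6 and 4.2) has three parts:

$\bullet$ If $L^2>4\gamma$ and $(*)$ is non-zero, then an effective divisor $D$ meeting $\bigcup Z_i$ satisfies $L\cdot D-\gamma\le D^2<\frac12L\cdot D<\gamma$. If also $L^2>(\gamma+1)^2$, then $D^2\le 0$.

$\bullet$ If $L=A^{\otimes m}$ with $A$ ample and $m\ge\gamma+2$, then $(*)$ vanishes.

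$\bullet$ For every $k$ and $N$, none of the bounds $4\gamma$, $(\gamma+1)^2$, $\gamma+2$ can be lowered.

Since $\gamma_2(2d)=2d$, this contains the theorem of Arcara and Bertram, and gives a criterion in the whole range $L^2>8d$ on every surface. For fixed $k\ge2$ we have $\gamma_k(N)=kN/2-O(\sqrt N)$, about half of the largest colength of the product ideal. The optimality appears to be new even for jets. Ein, K\"uchle and Lazarsfeld \cite[Remark 1.7]{EKL} noted that the power $m$ needed for $K_S\otimes A^{\otimes m}$ to generate $s$-jets on all polarized surfaces has a quadratic bound in $s$, but no linear one. We find that it is exactly $\lfloor (s+2)^2/4\rfloor+2$.

In \S2 we recall that Reider's method sees only the complete intersection subschemes of a finite scheme. A short linkage argument then settles the case of two factors. The main work is in \S3, where we show that, for given $k$ and $N$, products of fat points contain the longest complete intersections. In \S4 we construct the surfaces that show the bounds are optimal.

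In \S5 we prescribe each of the lengths, instead of their sum. We find the exact constant for $k\ne3$ subschemes of equal length, and its leading term in all cases. The exact constant for general prescribed lengths is left open.

\bigskip

\nt {\bf 2. Reider with Two Factors.} An {\it ideal} will mean a coherent ideal sheaf $I\subset\cO_S$ of finite colength $\ell(I)$, possibly $\cO_S$ itself. It is {\it lci} if it is locally generated by at most two elements. Set:
$$\gamma(I)=\max\{\ell(J) \ | \ J \ \mbox{is lci and}\ I\subset J\}.$$

\nt {\bf Bogomolov's Theorem} (see \cite{Laz}){\bf :} A rank two bundle $V$ on $S$ with $c_1^2(V)>4c_2(V)$ fits into a sequence $0\to M_1\to V\to M_2\otimes\cI_W\to0$, where $W$ is finite and the line bundles $M_i$ satisfy $(M_1-M_2)^2>0$ and $(M_1-M_2)\cdot H>0$ for all ample $H$.

The following is the theorem of Beltrametti and Sommese \cite{BS}, combined with the reduction to complete intersections used by Langer \cite[\S2]{Lan}.

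\nt {\bf Application 2.1:} Let $I$ be an ideal and $g\ge 1$ an integer with $\gamma(I)\le g$.

(a) If $L$ is nef, $L^2>4g$ and $\rH^1(S,K_S\otimes L\otimes I)\ne0$, then there is an effective divisor $D$, meeting the zero scheme of $I$, with:
$$(\dag) \ \ \ L\cdot D-g\le D^2<\tfrac12L\cdot D<g.$$

(b) If in addition $L^2>(g+1)^2$, then $D^2\le0$.

(c) If $A$ is ample and $m\ge g+2$, then $\rH^1(S,K_S\otimes A^{\otimes m}\otimes I)=0$.

{\bf Proof:} (a) Take a non-split extension of $L\otimes I$ by $\cO_S$, and let $V$ be the double dual of its middle term. The section of the bundle $V$ vanishes on a finite lci scheme $Y$. We have $I\subset\cI_Y$, and our extension is pulled back from:
$$0\to\cO_S\to V\to L\otimes\cI_Y\to0.$$
Since $L$ is nef and big, $\rH^1(S,L^{-1})=0$, so $Y$ is not empty. Also $c_2(V)=\ell(\cI_Y)\le g$, so Bogomolov's Theorem applies. As $M_1$ has positive degree, it maps non-trivially to $L\otimes\cI_Y$. Thus $M_1=L(-D)$ and $M_2=\cO_S(D)$ for an effective $D\supset Y$, and:
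$$(L-D)\cdot D\le c_2(V)\le g.$$
Both $L$ and $L-2D$ lie in the positive cone, so $L\cdot D<\frac12L^2$. By the Hodge Index Theorem, $D^2L^2\le(L\cdot D)^2$, and $D^2<0$ if $L\cdot D=0$. Hence $D^2<\frac12L\cdot D$, and the last inequality of $(\dag)$ follows from the first two.

(b) If $x=D^2\ge1$, then $x<g$, and the Hodge Index Theorem gives $L^2\le(x+g)^2/x\le(1+g)^2$.

(c) Otherwise (a) and (b) would give $m\le mA\cdot D\le D^2+g\le g$. \qed

It remains to bound $\gamma$ for a product. If $J$ is lci, then $\cO_S/J$ is Gorenstein, and in an Artinian Gorenstein ring the annihilator of an ideal is dual to the quotient by that ideal. This gives:

\nt {\bf Linkage Formula:} If $J$ is lci and $Q$ is any ideal, then $\ell(J:Q)=\ell(J)-\ell(Q+J)$.

\nt {\bf Application 2.2:} Suppose $J$ is lci and $IQ\subset J$. For each ideal $Q'\supset Q$ there is an ideal $I'\subset I$ such that:
$$I'Q'\subset J \ \ \mbox{and} \ \ \ell(I')+\ell(Q')\le\ell(I)+\ell(Q).$$
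In particular, $\gamma(IQ)\le\ell(I)+\ell(Q)$.

{\bf Proof:} Let $I'=I\cap(J:Q')$. Then $I/I'$ embeds in $(J:Q)/(J:Q')$, whose length is $\ell(Q+J)-\ell(Q'+J)\le\ell(Q)-\ell(Q')$. For the last statement take $Q'=\cO_S$, so that $I'\subset J$. \qed

\nt {\it Remark:} Applications 2.1 and 2.2, with $g=2d$, already recover \cite[Corollary 3.9]{AB} and reach $L^2>8d$. The argument makes no claim about the Bridgeland stability of the objects in \cite[Proposition 3.8]{AB}.

\bigskip

\nt {\bf 3. Reider with Many Factors.} Let $\pi:X\to S$ be a composition of blow-ups at points $p$, ordinary or infinitely near. Let $E_p\subset X$ be the total transforms of the exceptional curves. For real vectors $a=(a_p)$ and $b=(b_p)$, write:
$$D_a=\sum a_pE_p, \ \ \ \la a,b\ra=\sum a_pb_p=-D_a\cdot D_b,$$
and write $a\preceq b$ if $D_b-D_a$ is effective or zero. The relative canonical divisor is $D_{\bf 1}$, where ${\bf 1}=(1,\dots,1)$. Call $u$ {\it consistent} if $-D_u$ is nef on the exceptional curves. In that case all $u_p\ge0$, and $a\preceq b$ implies $\la u,a\ra\le\la u,b\ra$.

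For integer vectors, put $T(a)=\sum T(a_p)$ and $G(a)=\sum G(a_p)$. Then $T(a)\ge0$ and:
$$(1) \ \ \ T(a+b)=T(a)+T(b)+\la a,b\ra, \ \ \ \ G(2a+z)=2T(a)+\la a,z\ra+G(z).$$
The ideals $I(a)=\pi_*\cO_X(-D_a)$ satisfy $I(a)I(b)\subset I(a+b)$. Riemann-Roch gives $\chi(\cO_X(-D_a))=\chi(\cO_S)-T(a)$, and therefore:
$$\ell(I(a))=T(a)-\mbox{length}\,R^1\pi_*\cO_X(-D_a)\le T(a).$$

\nt {\bf Theorem (Lipman)} \cite[Theorem 12.1]{Lip}{\bf :} If $a$ is a consistent integer vector, then $I(a)\cO_X=\cO_X(-D_a)$ and $R^1\pi_*\cO_X(-D_a)=0$. In particular $\ell(I(a))=T(a)$ (the Hoskin-Deligne formula).

Further blow-ups extend vectors by zeros and change none of these notions. So whenever an ideal $I$ appears, we take $X$ high enough that $I\cO_X=\cO_X(-D_a)$ for some $a$. This vector of {\it multiplicities} of $I$ is consistent, and $I(a)$ is the integral closure of $I$. The {\it defect} of $I$ is:
$$\delta(I)=\ell(I)-T(a)\ge0.$$
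Multiplicities add under products. They increase (for $\preceq$) when an ideal shrinks, and the multiplicities of $I(b)$ are $\succeq b$ for any integer vector $b$.

We start with a standard computation with joint reductions (compare \cite{Ver}).

\nt {\bf Lemma 3.1:} $\delta(II')\le\delta(I)+\delta(I')$.

{\bf Proof:} Let $a,a'$ be the multiplicities. By (1) we must show that $\ell(II')\le\ell(I)+\ell(I')+\la a,a'\ra$. We may work in one local ring $R=\cO_{S,x}$ and assume both ideals are proper. For general $f\in I$ and $f'\in I'$, the divisors of $\pi^*f$ and $\pi^*f'$ are $D_a+C$ and $D_{a'}+C'$, where $C$ and $C'$ are disjoint and have no exceptional components. So $R/(f,f')$ has length $\la a,a'\ra$. The relations between $f$ and $f'$ are generated by the Koszul relation, hence:
$$(f,f')/(fI'+f'I)\cong R/I'\oplus R/I.$$
Since $fI'+f'I\subset II'$, the Lemma follows. \qed

This lets us move all the defects of a product into one factor.

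\nt {\bf Corollary 3.2:} Suppose $J$ is lci and contains $I_1\cdots I_k$, where $I_i$ has multiplicities $a_i$. Let $q=a_2+\cdots+a_k$. Then there is an ideal $I\subset I_1$ with:
$$I\cdot I(q)\subset J \ \ \mbox{and} \ \ \ell(I)\le T(a_1)+\delta(I_1)+\cdots+\delta(I_k).$$

{\bf Proof:} Use Application 2.2 with $Q=I_2\cdots I_k$ and $Q'=I(q)$, and bound $\ell(Q)-\ell(Q')=\delta(Q)$ by Lemma 3.1. \qed

The integrally closed factor can now be divided in two, even in fractional proportions. As in \cite[Theorem 3.1]{Lan}, we lift an extension to the blow-up. Here the lift has torsion, which must be accounted for. Write $\{x\}$ for the fractional part of $x$.

\nt {\bf Proposition 3.3:} Suppose $J$ is lci, $I$ has multiplicities $a$, and $I\cdot I(q)\subset J$ for a consistent integer vector $q$. Then for every consistent real vector $u$:
$$\ell(J)\le\ell(I)+T(q)-\la u,q-a-u\ra+\sum_p\{u_p\}(1-\{u_p\}).$$

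{\bf Proof:} Choose a line bundle $M$ with $\rH^2(S,M^{-1})=0$. Since $J$ is lci, Serre's construction gives a locally free extension:
$$0\to\cO_S\to V\to M\otimes J\to0, \ \ \ \ \chi(V)=\chi(\cO_S)+\chi(M)-\ell(J).$$
A two-term locally free resolution of $I$ stays exact on $X$, so the sheaf $\pi^*I$ (torsion included) is the derived pull-back of $I$. Its Chern character is $(1,0,-\ell(I))$. The projection formula and Lipman's Theorem give:
$$R\pi_*(\pi^*I)=I \ \ \mbox{and} \ \ R\pi_*\big(\pi^*I\otimes\cO_X(-D_q)\big)=I\otimes^{L}I(q).$$
Pull the class of $V$ back along the multiplication $I\otimes^LI(q)\to J$. Grothendieck duality for $\pi$, followed by a twist by $D_q$, turns the result into an extension:
$$0\to\cO_X(D_{q+{\bf 1}})\to\cE\to\pi^*(M\otimes I)\to0$$
which agrees with $V$ away from the exceptional locus. For any integer vector $w$, Riemann-Roch and the identity $T(w-q-{\bf 1})=T(q-w)$ give:
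$$\chi(\cE(-D_w))=\chi(\cO_S)+\chi(M)-\ell(I)-T(q-w)-T(w).$$

Let $\cT\subset\cE$ be the torsion subsheaf. It is supported on the exceptional locus, so its divisor is $D_c$ for some $c$, and it embeds in $\pi^*(M\otimes I)$. We note three things.

(i) $c\preceq a$. Indeed, $\pi^*I$ has trivial determinant and its torsion-free quotient is $\cO_X(-D_a)$, so its torsion has divisor $D_a$.

(ii) $\chi(\cT(-D_w))\le\la c,w\ra$. Indeed, $\pi_*\cT$ is a torsion subsheaf of $M\otimes I$, hence zero. So $\chi(\cT)\le0$, and twisting adds $-D_c\cdot D_w$.

(iii) $\chi((\cE/\cT)(-D_w))\le\chi(V)$. Indeed, the direct image of this sheaf is torsion-free and agrees with $V$ off a finite set, so it is a subsheaf of $V$ of finite colength. The first higher direct image has finite length and can only lower $\chi$.

Adding (ii) and (iii), we obtain for every integer vector $w$:
$$\ell(J)\le\ell(I)+T(q-w)+T(w)+\la c,w\ra=\ell(I)+T(q)-\la w,q-c-w\ra.$$
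The vector $c$ does not depend on $w$. Average this inequality, letting $w_p$ be $\lfloor u_p\rfloor+1$ with probability $\{u_p\}$ and $\lfloor u_p\rfloor$ otherwise. Then $w_p$ has mean $u_p$ and variance $\{u_p\}(1-\{u_p\})$. This gives the Proposition with $c$ in place of $a$, and $\la u,c\ra\le\la u,a\ra$ by (i). \qed

\nt {\bf Corollary 3.4:} If moreover $q=b+z$ for consistent integer vectors $b,z$, then:
$$\ell(J)\le\ell(I)+T(b)+\tfrac12\la z,a+b\ra+G(z).$$
In particular, if $b=a$, then $\ell(J)\le G(2a+z)+\delta(I)$.

{\bf Proof:} Take $u=z/2$. Then use (1) and $G(z_p)=u_p^2+u_p+\{u_p\}(1-\{u_p\})$. \qed

The second bound is the one for fat points, with $\delta(I)$ reduced points added. We now show that every product can be brought into this form.

\nt {\bf Theorem 3.5:} If $\ell(I_1)+\cdots+\ell(I_k)\le N$, then $\gamma(I_1\cdots I_k)\le\gamma_k(N)$. On every surface, equality holds for suitable ideals of fat points.

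{\bf Proof:} Let $x,y$ be local coordinates at a point with maximal ideal $\fm$. Then $\fm^s\subset(x^i,y^j)$ when $i+j=s+1$, and the largest value of $ij$ is $G(s)$. So if the array $(a_{ip})$ computes $\gamma_k(N)$ and we regard its columns as distinct points of $S$, the ideals $I_i=\prod_p\fm_p^{a_{ip}}$ have $\gamma(I_1\cdots I_k)\ge\gamma_k(N)$.

For the upper bound, note that a column $(1,0,\dots,0)$ adds one to both sums in the definition of $\gamma_k(N)$. Thus $\gamma_k(N)\ge N$, and Application 2.2 settles $k\le2$.

Let $k\ge3$ and fix an lci ideal $J\supset I_1\cdots I_k$. Call a $k$-tuple of ideals {\it admissible} if its product lies in $J$ and its colengths add up to at most $N$. If such a tuple has multiplicities $a_i$ with sum $s$, then $T(s)\le k\sum T(a_i)\le kN$. Call an admissible tuple {\it extremal} if $T(s)$ is as large as possible and, subject to this, $\sum T(a_i)$ is as small as possible. We may assume that $(I_1,\dots,I_k)$ is extremal. Let $I$ and $q$ be as in Corollary 3.2.

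\nt {\it Claim:} Let $b_2,\dots,b_k$ be integer vectors with sum $q$ and $\sum_{i\ge2}T(b_i)\le\sum_{i\ge2}T(a_i)$. Then equality holds, and $(I,I(b_2),\dots,I(b_k))$ is an extremal tuple with multiplicities $(a_1,b_2,\dots,b_k)$.

The new tuple is admissible, because its product lies in $I\cdot I(q)$ and its colengths add up to at most $\sum T(a_i)+\sum\delta(I_i)\le N$. Its multiplicities satisfy $a_1'\succeq a_1$ and $a_i'\succeq b_i$. So their sum $s'$ satisfies $s'\succeq s$, and $I(s')\subset I(s)$. These two ideals have colengths $T(s')\le T(s)$, so they are equal, and $s'=s$ by Lipman's Theorem. Hence $a_1'=a_1$ and $a_i'=b_i$. The rest of the Claim follows from the minimality of $\sum T(a_i)$.

Any index can play the role of the first. Since $k\ge3$, we may use the Claim to alter any two vectors $a_i,a_j$ while keeping the others. This has two consequences:

$\bullet$ $|a_{ip}-a_{jp}|\le1$ for all $i,j,p$. Otherwise, moving a unit from the larger entry to the smaller one would lower $T(a_i)+T(a_j)$.

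$\bullet$ Exchanging $a_{ip}$ and $a_{jp}$ at a single $p$ gives the multiplicities of another extremal tuple.

By the first, each column $(a_{1p},\dots,a_{kp})$ takes at most two values, so two of its entries agree. By the second, we may permute the entries of each column separately. So there is an extremal tuple with $a_1=a_2$.

Apply the Claim to this tuple, with $b_i=a_i$. We get an ideal $I$ with multiplicities $a_1$ such that $I\cdot I(a_1+z)\subset J$, where $z=a_3+\cdots+a_k$. Corollary 3.4 and admissibility give:
$$\ell(J)\le G(a_1+\cdots+a_k)+\delta(I) \ \ \mbox{and} \ \ \sum T(a_i)+\delta(I)\le N.$$
Appending $\delta(I)$ columns $(1,0,\dots,0)$ to $(a_{ip})$ shows that $\ell(J)\le\gamma_k(N)$. \qed

\nt {\bf Corollary 3.6:} Let $Z_1,\dots,Z_k\subset S$ be finite subschemes of total length at most $N$, and let $\gamma=\gamma_k(N)$.

(a) If $L$ is nef, $L^2>4\gamma$ and $\rH^1(S,K_S\otimes L\otimes\cI_{Z_1}\otimes\cdots\otimes\cI_{Z_k})\ne0$, then there is an effective divisor $D$ meeting $\bigcup Z_i$ such that:
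$$L\cdot D-\gamma\le D^2<\tfrac12L\cdot D<\gamma.$$
If moreover $L^2>(\gamma+1)^2$, then $D^2\le0$.

(b) If $A$ is ample and $m\ge\gamma+2$, then $\rH^1(S,K_S\otimes A^{\otimes m}\otimes\cI_{Z_1}\otimes\cdots\otimes\cI_{Z_k})=0$.

{\bf Proof:} Combine $(*)$, Application 2.1 and Theorem 3.5. \qed

\nt {\it Example:} By Application 2.2 and Theorem 3.5, $\gamma_1(N)=\gamma_2(N)=N$. Since $G(s)+G(t)\le G(s+t)$ for $s,t\ge0$, we have $\gamma_k(k)=G(k)$. This recovers Langer's formula $\gamma(\fm^k)=G(k)$ \cite[Theorem 2.1]{Lan}.

\bigskip

\nt {\bf 4. Miranda's Example Revisited.} Miranda produced small Seshadri constants by blowing up the base points of a pencil of integral plane curves (see \cite[\S1]{EKL}). We adapt his idea to show that Application 2.1 is optimal for every complete intersection.

Let $Y\subset\bP^2$ be a finite lci subscheme of length $y\ge1$, and let $H$ be the class of a line. Fix $n\ge y+3$ such that $\cI_Y(n)$ is globally generated. The base scheme of a general pencil in $|\cI_Y(n)|$ consists of $Y$ and $n^2-y$ further reduced points. All members of this pencil are integral, because the non-integral curves have codimension $n-1$ in $|nH|$, hence codimension at least two in $|\cI_Y(n)|$.

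Let $S$ be the blow-up of the $n^2-y$ further points, with exceptional curves $F_i$, and let $A=nH-\sum F_i$. The pencil lifts to a pencil in $|A|$ with base scheme $Y$. Its members are integral and $A^2=y>0$, so $A$ is positive on every curve, and is ample.

\nt {\bf Proposition 4.1:} The line bundle $L=A^{\otimes2}$ has $L^2=4y$ and $\rH^1(S,K_S\otimes L\otimes\cI_Y)\ne0$, but no effective divisor meeting $Y$ satisfies $(\dag)$ with $g=y$.

{\bf Proof:} The Koszul sequence $0\to\cO_S\to A^{\oplus2}\to L\otimes\cI_Y\to0$ does not split, which gives the non-vanishing. Suppose an effective $D\ne0$ satisfies $(\dag)$, and write $\xi=A-D=eH-\sum m_iF_i$. Then:
$$\xi^2=e^2-\sum m_i^2\ge0 \ \ \mbox{and} \ \ 0<A\cdot\xi=en-\sum m_i<y.$$
The first inequality gives $|\sum m_i|\le|e|n$, so $e>0$. It also gives $\sum m_i\le e^2$, so $e(n-e)<y<n-1$. Since $n-e=H\cdot D\ge0$, we must have $e=n$. Then $D$ is supported on the $F_i$ and misses $Y$. \qed

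\nt {\bf Proposition 4.2:} There is a blow-up $S'$ of $\bP^2$ at points outside $Y$, and an ample line bundle $A'$ on $S'$, such that:
$$(A')^2=1 \ \ \mbox{and} \ \ \rH^1(S',K_{S'}\otimes(A')^{\otimes(y+1)}\otimes\cI_Y)\ne0.$$

{\bf Proof:} On each member $C$ of the pencil, $Y$ is a Cartier divisor of degree $y$.

{\it Step 1: For some $C$, the line bundle $\cO_C(yH-nY)$ is not torsion.} Let $\pi:X\to S$ be a sequence of blow-ups over $Y$ with $\cI_Y\cO_X=\cO_X(-D_a)$. The pencil defines a morphism $X\to\bP^1$. Each fiber is the strict transform of a member of the pencil plus $\pi$-exceptional curves. On a general fiber, $\cO_C(yH-nY)$ pulls back to the restriction of $yH-nD_a$, which has degree zero.

Suppose it is torsion for every $C$. There are uncountably many fibers, so some $j(yH-nD_a)$ with $j>0$ is trivial on infinitely many of them. By semicontinuity it is trivial on the generic fiber, so it is linearly equivalent to a divisor supported in fibers. Pushing forward to $S$, we find that $jyH$ is a multiple of $A$. This is false, since $H\cdot F_1=0$ and $A\cdot F_1=1$.

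{\it Step 2: The points to blow up.} Fix such a curve $C\subset\bP^2$. Its generalized Jacobian is divisible, so there is a Cartier divisor class $\eta$ of degree one with $y\eta\sim Y$. The class $nH-\eta$ has degree $r=n^2-1\ge2p_a(C)+1$, so it is very ample on the integral curve $C$ \cite{CFHR}. Let $W$ be the variety of ordered $r$-tuples of distinct smooth points of $C\setminus Y$ with $\sum x_i\sim nH-\eta$. The monodromy group of a general hyperplane section of an integral curve is the full symmetric group \cite[III.1]{ACGH}, so $W$ is irreducible.

Each relation $\sum m_ix_i\sim eH$ with integer coefficients is a closed condition on $W$. Suppose one holds on all of $W$ with, say, $m_1\ne m_2$. Exchanging $x_1$ and $x_2$ gives $(m_1-m_2)(x_1-x_2)\sim0$. So the class of $x_1-x_2$ takes finitely many values, and is constant on $W$. Exchanging $x_1$ and $x_3$ then gives $x_1\sim x_3$, which is impossible since $p_a(C)>0$. We may therefore choose a very general point of $W$, at which every such relation has $m_1=\cdots=m_r$.

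{\it Step 3: Ampleness.} Let $S'$ be the blow-up of $\bP^2$ at $x_1,\dots,x_r$, with exceptional curves $F_i'$. Identify $C$ with its strict transform and let $A'=\cO_{S'}(C)$. Then $A'|_C=\cO_C(\eta)$ and $(A')^2=1$. If $A'$ is not ample, then some curve, of class $eH-\sum m_iF_i'$, is disjoint from $C$. Restricting to $C$ and using Step 2, all the $m_i$ equal one integer $m$, and:
$$m\eta\sim(mn-e)H \ \ \mbox{on}\ C.$$
Comparing degrees gives $m=n(mn-e)$. In particular $m\ne0$, since the class of a curve is non-zero. Multiplying the relation by $ny$ gives $m(nY-yH)\sim0$, contrary to Step 1.

{\it Step 4: Non-vanishing.} By adjunction and $y\eta\sim Y$, there is an exact sequence:
$$0\to K_{S'}\otimes(A')^{\otimes y}\to K_{S'}\otimes(A')^{\otimes(y+1)}\otimes\cI_Y\to\omega_C\to0.$$
The first term has $\rH^2=0$, and $\rH^1(C,\omega_C)\ne0$. \qed

\nt {\bf Corollary 4.3:} For all $k,N\ge1$, none of the bounds $4\gamma$, $(\gamma+1)^2$ and $\gamma+2$ in Corollary 3.6 can be lowered, even for ample line bundles on rational surfaces.

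{\bf Proof:} Take the fat points $Z_i\subset\bP^2$ of Theorem 3.5, and the lci scheme $Y$ of length $y=\gamma$ constructed there. It has the same support as $\bigcup Z_i$, and $\prod\cI_{Z_i}$ has finite colength in $\cI_Y$. So the non-vanishing in Propositions 4.1 and 4.2 passes to the product. This deals with $4\gamma$ and $\gamma+2$. Finally, $L=(A')^{\otimes(\gamma+1)}$ has $L^2=(\gamma+1)^2$, and any effective $D\ne0$ with $L\cdot D-\gamma\le D^2$ has $D^2\ge1$. \qed

\nt {\bf Corollary 4.4 (Fujita's bound for jets):} If $A$ is ample and $m\ge\lfloor(s+2)^2/4\rfloor+2$, then $K_S\otimes A^{\otimes m}$ generates $s$-jets at every point. For each $s\ge0$, this fails on some polarized rational surface when $m=\lfloor(s+2)^2/4\rfloor+1$.

{\bf Proof:} By Kodaira vanishing, $s$-jets are generated at a point exactly when $\rH^1(S,K_S\otimes A^{\otimes m}\otimes\fm^{s+1})=0$. Now use $\gamma(\fm^{s+1})=G(s+1)$, Application 2.1(c) and Proposition 4.2. \qed

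The first half of this Corollary also follows from \cite{Lan}. The second half shows, for instance, that $K_S\otimes A^{\otimes5}$ need not generate $2$-jets.

\bigskip

\nt {\bf 5. Prescribed Lengths?} Suppose now that each $Z_i$ has length at most a given $d_i$. By Application 2.1, any upper bound for $\gamma(\cI_{Z_1}\cdots\cI_{Z_k})$ can replace $\gamma_k(N)$ in Corollary 3.6. By \S4, the result is optimal whenever the bound is attained by fat points. In the proofs below, $J$ is an lci ideal containing $I_1\cdots I_k$, and $a_i$ is the vector of multiplicities of $I_i$.

\nt {\bf Proposition 5.1:} Let $k\ne3$. If $\ell(I_i)\le d$ for all $i$, then:
$$\gamma(I_1\cdots I_k)\le\Gamma_k(d):=\max\{G(ka) \ | \ a_p\in\bZ_{\ge0},\ T(a)\le d\}.$$
Equality holds when all the $I_i$ equal a suitable ideal of fat points.

{\bf Proof:} Equality is obtained as in Theorem 3.5, and the case $k=1$ is clear. Let $\Delta=\sum\delta(I_i)$. We will show that:
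$$(2) \ \ \ \ell(J)\le\frac1k\sum_iG(ka_i)+c_k\Delta,$$
where $c_k=1$ for even $k$ and $c_k=k/(k-1)$ for odd $k\ge3$. This suffices. Indeed, $kc_k\le G(k)$ when $k\ne3$, and appending $\delta(I_i)$ ones to $a_i$ shows that $G(ka_i)+G(k)\delta(I_i)\le\Gamma_k(d)$.

Let $h=\lfloor k/2\rfloor$, $\alpha=a_1+\cdots+a_h$ and $\beta=a_{h+1}+\cdots+a_{2h}$. Since $T$ is convex:
$$T(\alpha)+T(\beta)\le\frac1h\sum_{i\le2h}T(ha_i).$$
If $k=2h$, then Application 2.2 and Lemma 3.1 give $\ell(J)\le T(\alpha)+T(\beta)+\Delta$. This proves (2), because $G(ka_i)=2T(ha_i)$.

If $k=2h+1$, apply Corollary 3.2 and Lemma 3.1 with $I_1\cdots I_h$ as the first factor. We get an ideal $I$, with multiplicities $a$, such that $I\cdot I(\beta+a_k)\subset J$ and $T(a)\le\ell(I)\le T(\alpha)+\Delta$. For any integer vector $x$, the inequality $T(x-ha_k)\ge0$ reads $h\la x,a_k\ra\le T(x)+T(-ha_k)$. Use this with $x=a$ and $x=\beta$ in Corollary 3.4:
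$$\ell(J)\le\frac k{2h}\Big(\frac1h\sum_{i<k}T(ha_i)+\Delta\Big)+\frac1hT(-ha_k)+G(a_k).$$
Now average over the $k$ choices of the last factor. This gives (2), because by (1):
$$\frac khT(ha_i)+\frac1hT(-ha_i)+G(a_i)=2T(ha_i)+\la ha_i,a_i\ra+G(a_i)=G(ka_i).$$
\qed

For arbitrary lengths we have a family of linear bounds.

\nt {\bf Proposition 5.2:} If $0<t_i\le1$ and $t_1+\cdots+t_k=2$, then $\gamma(I_1\cdots I_k)\le\sum\ell(I_i)/t_i$.

{\bf Proof:} Assume $t=t_1$ is the largest of the $t_i$. Take $I$ and $q$ from Corollary 3.2, and let $a$ be the multiplicities of $I$. Since $1/t\le1/t_i$, it suffices to show that $\ell(J)\le\ell(I)/t+\sum_{i\ge2}T(a_i)/t_i$. Apply Proposition 3.3 with $u=\lambda q$, where $\lambda=(1-t)/(2-t)$. We have $\la a,a\ra\le2\ell(I)$ and:
$$\la u,a\ra\le(1-t)\left(\frac{\la a,a\ra}{2t}+\frac{t\la q,q\ra}{2(2-t)^2}\right).$$
Substituting and collecting terms, with $v_p=\{u_p\}(1-\{u_p\})$, we get:
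$$\ell(J)\le\frac{\ell(I)}t+\sum_p\left(\frac{q_p^2}{2(2-t)}+\frac{q_p}2+v_p\right), \ \ \ v_p\le\min\left(\lambda q_p,\tfrac14\right).$$
It remains to bound the term at $p$ by $\sum_{i\ge2}(a_{ip}^2+a_{ip})/(2t_i)$. There are two cases.

(i) At least two of $a_{2p},\dots,a_{kp}$ are non-zero. One of these has $t_i\le\frac23$, so $\sum_{i\ge2}a_{ip}/(2t_i)\ge q_p/2+\frac14$. Also $\sum_{i\ge2}a_{ip}^2/t_i\ge q_p^2/(2-t)$ by Cauchy-Schwarz.

(ii) At most one is non-zero. Then the sum is at least $q_p^2/(2t)+q_p/2$. This is enough, because $\frac1{2t}-\frac1{2(2-t)}=\lambda/t\ge\lambda$ and $q_p^2\ge q_p$. \qed

\nt {\bf Corollary 5.3:} Let $k\ge2$ and $\ell(I_i)\le d_i$, where $d_1\ge\cdots\ge d_k\ge1$. Put $\sigma=\sqrt{d_2}+\cdots+\sqrt{d_k}$. Then:
$$\gamma(I_1\cdots I_k)\le\left\{\begin{array}{ll}\frac12(\sqrt{d_1}+\sigma)^2&\mbox{if}\ \sqrt{d_1}\le\sigma,\\[2pt] d_1+\sigma^2&\mbox{if}\ \sqrt{d_1}\ge\sigma.\end{array}\right.$$
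For fixed $k$, fat points attain this bound up to $O(\sqrt{d_1})$.

{\bf Proof:} In the first case take $t_i=2\sqrt{d_i}/(\sqrt{d_1}+\sigma)$. In the second take $t_1=1$ and $t_i=\sqrt{d_i}/\sigma$ for $i\ge2$. For the examples, let $n_i=\sqrt{2d_i}+O(1)$ be the largest integer with $T(n_i)\le d_i$, and then replace $n_1$ by $\min(n_1,n_2+\cdots+n_k)$. Take the ideals $\fm^{n_i}$ at one point, and add $d_1-T(n_1)$ reduced points elsewhere to the first subscheme. The product has $\gamma\ge G(\sum n_i)+d_1-T(n_1)$. \qed

In the same way, $t_i=2/k$ gives $\gamma_k(N)\le kN/2$ for $k\ge2$, and $k$ equal fat points give $\gamma_k(N)\ge kN/2-O(\sqrt N)$.

\nt {\bf Question 1:} For arbitrary $d_1,\dots,d_k$, is the largest value of $\gamma(I_1\cdots I_k)$ attained by fat points? We have not settled this for three equal lengths. For instance, when $d=19$ our bounds are $\Gamma_3(19)=80$ and $\gamma_3(57)=81$.

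\nt {\bf Question 2:} Does Theorem 3.5 have an analogue on smooth varieties of higher dimension, with Gorenstein subschemes in place of complete intersections? For powers of a maximal ideal, a question of this kind was raised in \cite[\S2]{Lan}.

\end{document}
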